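\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_{\geq 0}}
\newcommand{\Rpp}{\R_{>0}}

\title{Best-of-Both-Worlds Fairness via Scaling by Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reduction of Panchapakesan and Vaish from \emph{best-of-both-worlds} fairness to fair division with \emph{subsidies}. Their theorem concerns a scale-free property $P$, such as EF1, EFX, or Pareto optimality: if $P$ is compatible with envy-freeability however the agents' valuations are rescaled, then some lottery over $P$-allocations is ex-ante envy-free. The original proof combines linear programming duality, a perturbation of the dual solution, and a decomposition obtained from a Markov chain. We replace these steps with one observation: a lottery that is envy-freeable when each agent is scaled by \emph{its own envy} has no envy at all. The observation follows from a single chain of inequalities, and Kakutani's theorem supplies such a lottery. The proof covers arbitrary real-valued valuations and also applies to unequal entitlements.
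\end{abstract}

\section{Introduction}
\label{sec:intro}

An allocation is envy-free if no agent would rather have the bundle of another. With indivisible items there may be no such allocation, and two standard remedies are money and chance. An allocation is \emph{envy-freeable} if suitable payments to the agents remove all envy \citep{HS19}. A \emph{best-of-both-worlds} (BoBW) lottery removes envy in expectation, while each of its outcomes keeps a weaker guarantee such as envy-freeness up to one item (EF1) \citep{AFSV24}.

\citet{PV26} showed that the first remedy yields the second. Suppose that a property $P$ is unaffected by the units in which the agents measure their utilities, and that for each choice of units some $P$-allocation is envy-freeable. Their main theorem states that there is then an ex-ante envy-free lottery over $P$-allocations. From it they derive BoBW guarantees for additive goods, chores, and mixed manna, and for three agents with lexicographic valuations.

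Their proof is by contradiction and has four steps. Linear programming (LP) duality produces a weight for each ordered pair of agents. These weights are perturbed to become strictly positive. The stationary distribution of a Markov chain factors them into scales and a circulation. Finally, the subsidy inequalities are summed against the circulation. We prove the same theorem directly, with none of these steps (Theorem~\ref{thm:main}).

\paragraph{Technical overview of the proof.}
Given a lottery, multiply each agent's valuation by the largest expected envy that the agent has in it. Map the lottery to the set of lotteries that are envy-freeable at this scale. Since the subsidy inequalities are linear, this set is convex, and Kakutani's theorem gives a lottery that belongs to its own image. In that lottery, an agent with the smallest subsidy envies nobody, so its scale is zero. An agent with scale zero cares only about money, so its subsidy must also be the largest. Thus all subsidies are equal, and nobody is envious.

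\paragraph{The power and limits of the proof.}
The only result we import is Kakutani's theorem in its textbook form, and its hypotheses take a few lines to check. We need no auxiliary weights on pairs of agents, no numerical estimates, and no characterization of envy-freeability. On the other hand, Kakutani's theorem is topological, whereas the tools of the original proof are linear. When no BoBW lottery exists, the original proof also reads off from the dual solution a scale at which the hypothesis fails, which ours does not. Neither proof gives an efficient algorithm on its own.

\subsection{Related Work}

\paragraph{Subsidies and best-of-both-worlds fairness.}
For additive goods, \citet{BDNSV20} proved that EF1 is compatible with envy-freeability, and \citet{AFSV24} proved that ex-post EF1 is compatible with ex-ante envy-freeness. The reduction that links such results is due to \citet{PV26}, as are the consequences in Section~\ref{sec:consequences}. Theirs is the only earlier proof of the reduction that we know of. Our contribution is the new proof.

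\paragraph{Fixed points and welfare weights.}
Finding agent weights by a fixed-point argument goes back to \citet{N60}. The closest precedent for our method is the work of \citet{CT21}, who used Kakutani's theorem to obtain envy-free and ex-ante Pareto optimal lotteries. They require the family of allocations to be closed under exchanging bundles, which the family of EF1 allocations need not be. Their map acts on pairs consisting of a lottery and a weight vector. It shifts weight toward envious agents and projects onto a truncated simplex, whose boundary needs a separate analysis. \citet{CHR23} simplified that proof. \citet{BBR26} adapted it with an update that adds to each weight the agent's maximum envy in excess of a threshold; see also \citet{EEV26}.

\citet{EMZ21} and \citet{V26} work on the whole simplex of weights, using the KKM lemma and Sperner's lemma, respectively. Their arguments rest on the fact, which descends from \citet{V74}, that at a weighted welfare maximum some agent of positive weight is not envious. Our reasoning about the least-subsidized agent is a version of this fact with payments. We depart from these works by taking the weights to \emph{be} the envies, without normalization. The fixed point is then a lottery alone, and the aim is to show that its weight vector is zero.

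\section{Preliminaries}
\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $M$ of items. A \emph{profile} $v=(v_1,\dots,v_n)$ consists of arbitrary functions $v_i:2^M\to\R$. An \emph{allocation} $A=(A_1,\dots,A_n)$ divides $M$ into $n$ disjoint bundles, some of which may be empty.

\paragraph{Allocation properties and lotteries.}
For a property $P$, the finite set $\F_P(v)$ consists of the allocations that have $P$ at the profile $v$. A \emph{lottery} $q$ is a probability distribution on allocations, and it is \emph{ex-post $P$} if its support lies in $\F_P(v)$. The expected envy of agent $i$ toward agent $j$ is
\[
  e_{ij}(q)\coloneqq\sum_A q_A\bigl(v_i(A_j)-v_i(A_i)\bigr).
\]
Each $e_{ij}$ is linear in $q$, and $e_{ii}=0$. The lottery is \emph{ex-ante envy-free} if $e_{ij}(q)\leq 0$ for all $i,j\in N$.

\paragraph{Envy-freeability.}
We call $A$ \emph{envy-freeable} at $v$ if some subsidies $p\in\Rp^n$ satisfy $v_i(A_i)+p_i\geq v_i(A_j)+p_j$ for all $i,j\in N$.

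\paragraph{Scale-freeness.}
For $c\in\Rpp^n$, write $c\odot v\coloneqq(c_1v_1,\dots,c_nv_n)$. A property $P$ is \emph{scale-free} if $\F_P(c\odot v)=\F_P(v)$ for all profiles $v$ and all $c\in\Rpp^n$. A class of profiles is \emph{scale-free} if it is closed under all such rescalings.

\paragraph{Fixed points.}
A set-valued map $\Phi$ has a \emph{closed graph} if $x^t\to x$, $y^t\to y$, and $y^t\in\Phi(x^t)$ for all $t$ together imply $y\in\Phi(x)$.

\begin{theorem}[Fixed-point theorem; \citealp{K41}]
\label{thm:kakutani}
Let $X$ be a nonempty, compact, and convex subset of a Euclidean space. Suppose that $\Phi$ assigns a nonempty convex set $\Phi(x)\subseteq X$ to each $x\in X$ and has a closed graph. Then $x\in\Phi(x)$ for some $x\in X$.
\end{theorem}

\section{Proving the Reduction}
\label{sec:proof}

The following is Theorem~3.1 of \citet{PV26}.

\begin{theorem}[BoBW-to-subsidy reduction]
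\label{thm:main}
Let $v$ be a profile and $P$ a scale-free property. Assume that for each $c\in\Rpp^n$, some allocation both satisfies $P$ and is envy-freeable at $c\odot v$. Then there is a lottery that is ex-ante envy-free and ex-post $P$ at $v$.
\end{theorem}

We first extend envy-freeability to lotteries and to scales that may be zero, and check the conditions of Kakutani's theorem (Lemma~\ref{lem:regular}). We then scale each agent by its envy.

Let $\Delta$ be the simplex of lotteries on $\F_P(v)$. It is nonempty by the hypothesis for $c=(1,\dots,1)$. For $c\in\Rp^n$, let $S(c)$ be the set of lotteries $q\in\Delta$ for which some $p\in\R^n$ satisfies
\begin{equation}
\label{eq:subsidy}
  c_i\,e_{ij}(q)\leq p_i-p_j\qquad\text{for all } i,j\in N.
\end{equation}

\begin{lemma}[Envy-freeable lotteries]
\label{lem:regular}
Under the hypothesis of Theorem~\ref{thm:main}, the map $S$ has a closed graph, and $S(c)$ is convex and nonempty for every $c\in\Rp^n$.
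\end{lemma}

\begin{proof}
Each $S(c)$ is convex because \eqref{eq:subsidy} is linear in $(q,p)$.

Let $c^t\to c$ and $q^t\to q$, where $q^t\in S(c^t)$ with subsidies $p^t$. Only differences of subsidies matter, so we may take $p^t_1=0$. Then \eqref{eq:subsidy} gives $c^t_i\,e_{i1}(q^t)\leq p^t_i\leq-c^t_1\,e_{1i}(q^t)$, so the sequence $(p^t)$ is bounded. Passing to the limit in \eqref{eq:subsidy} along a convergent subsequence shows that $q\in S(c)$. Thus the graph is closed.

If $c\in\Rpp^n$, the allocation given by the hypothesis lies in $\F_P(v)$ by scale-freeness, and the lottery concentrated on it belongs to $S(c)$. Any $c\in\Rp^n$ is a limit of positive vectors $c^t$. Choose $q^t\in S(c^t)$. This sequence has a limit point in the compact set $\Delta$, which lies in $S(c)$ because the graph is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q\in\Delta$, define $c(q)$ by $c_i(q)\coloneqq\max_{j\in N}e_{ij}(q)$. This vector depends continuously on $q$, and it is nonnegative since $e_{ii}=0$. By Lemma~\ref{lem:regular}, Theorem~\ref{thm:kakutani} applies to the map $q\mapsto S(c(q))$ on $\Delta$. Hence there are $q\in\Delta$ and $p\in\R^n$ that satisfy \eqref{eq:subsidy} with $c=c(q)$.

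Let $k$ be an agent with the smallest subsidy. For any agent $i$, choose $j$ with $e_{ij}(q)=c_i$. Applying \eqref{eq:subsidy} to the pairs $(i,j)$ and $(k,i)$, we get
\[
  c_i^2\;=\;c_i\,e_{ij}(q)\;\leq\;p_i-p_j\;\leq\;p_i-p_k\;\leq\;-c_k\,e_{ki}(q).
\]
For $i=k$ the right-hand side is zero, so $c_k=0$. The right-hand side is therefore zero for every $i$, so every $c_i$ is zero. That is, $q$ is ex-ante envy-free. It is ex-post $P$ because it lies in $\Delta$.
\end{proof}

As an illustration, let two agents each value a single good at $1$, and identify a lottery with the probability $x$ that agent $1$ receives the good. If $x<1/2$, the scale is $(1-2x,0)$, and the image of $x$ is $[1/2,1]$. Symmetrically, the image of any $x>1/2$ is $[0,1/2]$. At $x=1/2$ the scale is zero and the image is $[0,1]$. The fair coin is thus the only fixed point.

\section{Consequences of the Proof}
\label{sec:consequences}

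We record how the two other forms of the reduction in \citet[Corollary~3.2 and the forward direction of Theorem~4.3]{PV26} follow.

\subsection{Scale-free domains and small support}

\begin{corollary}[Scale-free domains]
Let $P$ be a scale-free property and $\mathcal V$ a scale-free class of profiles, each of which has an envy-freeable $P$-allocation. Then each $v\in\mathcal V$ has an ex-ante envy-free and ex-post $P$ lottery with at most $n(n-1)+1$ outcomes.
\end{corollary}

\begin{proof}
All positive rescalings of $v$ lie in $\mathcal V$, so Theorem~\ref{thm:main} gives an ex-ante envy-free $q\in\Delta$. We reduce its support as \citet{PV26} do. The point $(e_{ij}(q))_{i\neq j}\in\R^{n(n-1)}$ is a convex combination of the envy vectors of $P$-allocations. By Carath\'eodory's theorem, at most $n(n-1)+1$ of them are needed.
\end{proof}

\subsection{Weighted entitlements}

Fix entitlements $w_1,\dots,w_n>0$. An allocation $A$ is \emph{weighted envy-freeable} at $v$ if some $s\in\Rp^n$ satisfies $(v_i(A_i)+s_i)/w_i\geq(v_i(A_j)+s_j)/w_j$ for all $i,j\in N$. A lottery $q$ is \emph{ex-ante weighted envy-free} if
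\[
  e^w_{ij}(q)\coloneqq\sum_A q_A\left(\frac{v_i(A_j)}{w_j}-\frac{v_i(A_i)}{w_i}\right)\leq 0\qquad\text{for all } i,j\in N.
\]

\begin{theorem}[Weighted reduction]
Let $v$ be a profile and $P$ a scale-free property. Assume that for each $c\in\Rpp^n$, some allocation both satisfies $P$ and is weighted envy-freeable at $c\odot v$. Then there is a lottery that is ex-ante weighted envy-free and ex-post $P$ at $v$.
\end{theorem}

\begin{proof}
Section~\ref{sec:proof} uses only that each $e_{ij}$ is linear, that $e_{ii}=0$, and that \eqref{eq:subsidy} has a solution with $q\in\Delta$ for every positive $c$. The first two facts hold for $e^w$. For the third, take the lottery concentrated on the allocation given by the hypothesis, and set $p_i=s_i/w_i$.
\end{proof}

\section{Concluding Remarks}

The passage from subsidies to lotteries rests on one fact: subsidies cannot remove the envy of a lottery at the scale set by that same envy, unless there is none to remove. \citet{PV26} ask for a computational version of their reduction, and our proof suggests a procedure to examine. One could repeatedly run a subsidy algorithm at a positive scale close to the current envy vector, and mix its output into the current lottery. We do not know whether this procedure converges to an envy-free lottery.

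\end{document}
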